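\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}[1]{\Pr\left\{#1\right\}}
\newcommand{\EE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\One}[1]{\mathbf{1}\left\{#1\right\}}
\newcommand{\fdp}{\mathrm{FDP}}
\newcommand{\fdr}{\mathrm{FDR}}
\newcommand{\mfdr}{\mathrm{mFDR}}
\newcommand{\fdphat}{\widehat{\mathrm{FDP}}}
\newcommand{\nulls}{\mathcal{H}^0}
\newcommand{\Vh}{\widehat V}
\newcommand{\Vt}{\widetilde V}
\newcommand{\K}{\mathcal{K}}

\title{What monotonicity buys SAFFRON:\\ sharp tail bounds, and validity under negative dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
SAFFRON tests a stream of hypotheses while keeping an adaptive estimate of the false discovery proportion (FDP) below $\alpha$. Ramdas, Zrnic, Wainwright and Jordan proved that the mean of the FDP is then at most $\alpha$, provided that the rule is monotone and the $p$-values are independent. We show that these assumptions control the whole upper tail. For the default tuning, with $R$ rejections, the FDP is at most $\alpha+2\sqrt{\alpha x/R}+3x/(2R)$ with probability at least $1-e^{-x}$. Although $R$ is random, there is no iterated logarithm, and the underlying exponent is optimal. We also bound every factorial moment of the number of false discoveries by that of a negative binomial law. The corresponding bound on quantiles is false, at every confidence level. It becomes true for uniform nulls when the candidacy threshold is kept at a fixed distance above the test level and the estimate is slightly rescaled. This yields an adaptive online algorithm that controls the probability that the FDP exceeds $\varepsilon$, and whose reward per discovery tends to $\varepsilon$. Finally, monotone SAFFRON rules control the modified FDR under negative regression dependence, with no inflation of the level.
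\end{abstract}

\section{Introduction}

A laboratory or a company that runs a long series of experiments must usually act on each result before the next is available. It would like few of its discoveries to be mistakes. If $R$ hypotheses have been rejected by time $t$, and $V$ of them are true nulls, the usual measures of error are
\[
\fdp=\frac{V}{R\vee1},\qquad \fdr=\EE{\fdp},\qquad \mfdr=\frac{\EE{V}}{\EE{R\vee1}}.
\]
The false discovery rate (FDR) \cite{BH} averages over repetitions of the whole series. The series is run only once, however, and the statement $\fdr\le0.05$ leaves open the possibility that one series in ten has an FDP of one half.

Online control of these rates began with alpha-investing \cite{FS} and LORD \cite{JM,RYWJ}. Ramdas, Zrnic, Wainwright and Jordan \cite{RZWJ} introduced SAFFRON, which charges a test against the error budget only if its $p$-value is large. Their Theorem~1 gives mFDR control when the null $p$-values are super-uniform conditionally on the past, and FDR control for monotone rules under independence. Later work has treated conservative nulls \cite{TR}, local dependence \cite{ZRJ}, positive local dependence \cite{Fisher} and e-values \cite{KGX,XFR}. High-probability bounds on the FDP were obtained in \cite{JM,KR,XR,MBR}. These hold at all times simultaneously. They pay for this with a constant factor in front of the estimated FDP, or with a union bound over its possible scales.

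This paper strengthens Theorem~1 of \cite{RZWJ} by making fuller use of monotonicity. Under the assumptions that give FDR control, we prove an exponential inequality whose first-order term is the FDR bound. It implies a tail bound with the optimal exponent, and it comes with bounds on all factorial moments (Theorem~\ref{thm:tail}). One would then expect the quantiles of $V$ to be those of the simplest fixed-budget rule. We disprove this, and give a small change to SAFFRON for which it holds up to the cost of a single test (Theorem~\ref{thm:exact}). We also show that the mFDR guarantee survives negative dependence, where conditional super-uniformity can fail (Theorem~\ref{thm:neg}).

Section~\ref{sec:derive} states these results and derives an algorithm from them. Section~\ref{sec:related} compares them with earlier work, and Section~\ref{sec:worst} gives examples that mark their limits. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} concludes.

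\section{Deriving the new guarantees}\label{sec:derive}

Let $P_1,P_2,\dots$ be the $p$-values and $\nulls$ the set of true nulls. We always assume that $\PP{P_j\le v}\le v$ for $j\in\nulls$ and $v\in[0,1]$. At step $j$, a rule chooses thresholds $0\le\alpha_j\le\lambda_j<1$. We write $R_j=\One{P_j\le\alpha_j}$ for rejection, $C_j=\One{P_j\le\lambda_j}$ for candidacy, and
\[
\omega_j=C_j+R_j\in\{0,1,2\}.
\]
The thresholds are functions of the history $(\omega_1,\dots,\omega_{j-1})\in\{0,1,2\}^{j-1}$. A function of the history is \emph{monotone} if it is non-decreasing in each coordinate. A rule is monotone if every $\alpha_j$ and $\lambda_j$ is.

Fix a time $t$, let $\omega=(\omega_1,\dots,\omega_t)$, and let $V$ and $R$ be the counts at that time. SAFFRON's estimates are
\[
\Vh=\sum_{j\le t}b_j\One{P_j>\lambda_j},\qquad \fdphat=\frac{\Vh}{R\vee1},\qquad\text{where } b_j=\frac{\alpha_j}{1-\lambda_j}.
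\]
Let $B>0$ be a constant with $b_j\le B$ for all $j\le t$ and all histories. There are finitely many histories, so such a constant always exists. For the default choice $\lambda_j=1/2$, one can take $B=1$. Put $p=B/(1+B)$.

A \emph{budget} for $\Vh$ is a positive monotone function $S$ with $\Vh(\omega)\le S(\omega)$ for every $\omega$. The update rules of \cite{RZWJ} have the budget $S=\alpha(R\vee1)$. As in that paper, \emph{independence} means that the null $p$-values are independent of each other and of the non-nulls.

\subsection{A fixed-budget benchmark}\label{sec:bench}

Suppose that all $p$-values are null, independent and uniform. Fix $g\in[0,1)$ and let $\lambda_j=g+\alpha_j$. Use the level $\alpha_j=p(1-g)$, for which $b_j=B$, until $n$ non-candidates have appeared, and use the level zero afterwards. This rule is monotone and has the constant budget $s=nB$. As $t\to\infty$, $V$ increases to a negative binomial variable $X_s$. For any real $s>0$, we define this law by
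\[
\PP{X_s=k}=A_{s/B}(k)\,p^k(1-p)^{s/B},\qquad A_n(k)=\frac{n(n+1)\cdots(n+k-1)}{k!}.
\]
It has mean $s$, variance $(1+B)s$, and $k$th factorial moment $s(s+B)\cdots(s+(k-1)B)$. Its upper quantiles are
\[
q_\delta(s)=\min\{k:\PP{X_s>k}\le\delta\},
\]
and its Chernoff exponent is
\begin{equation}\label{eq:I}
I(v,s)=\sup_{0\le u<1/B}\Big\{v\log(1+u)+\frac sB\log(1-Bu)\Big\}.
\end{equation}
We have $I(v,s)=0$ for $v\le s$. For $v>s$, the supremum is attained at $u=(v-s)/(s+Bv)$, and
\[
I(v,s)=v\log\frac{(1+B)v}{s+Bv}+\frac sB\log\frac{(1+B)s}{s+Bv}.
\]
A general rule differs from the benchmark in that false discoveries raise both its later levels and its budget. We ask how much this feedback can hurt.

\subsection{Tail and moment bounds for every monotone rule}

\begin{theorem}\label{thm:tail}
Assume independence, and let the rule be monotone.
\begin{enumerate}
\item[(a)] For every coordinatewise non-increasing function $U=U(\omega)$ with values in $[0,1/B]$,
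\[
\mathbb{E}\Big[(1+U)^{V}\prod_{j\le t,\ j\in\nulls,\ P_j>\lambda_j}(1-Ub_j)\Big]\le1.
\]
\end{enumerate}
If $S$ is a budget for $\Vh$, then for all $x>0$ and all integers $k\ge1$ we also have:
\begin{enumerate}
\item[(b)] $\PP{I(V,S)\ge x}\le e^{-x}$;
\item[(c)] $\PP{V\ge S+\sqrt{2(1+B)Sx}+(B+\tfrac12)x}\le e^{-x}$;
\item[(d)] $\displaystyle\EE{\frac{V(V-1)\cdots(V-k+1)}{(S+B)(S+2B)\cdots(S+kB)}}\le1$.
\end{enumerate}
In (b) and (c), it is enough that $\Vh\le S$ holds almost surely.
\end{theorem}

Take $U=\eta/(R\vee1)$ in (a) and differentiate at $\eta=0$. The result is $\fdr\le\mathbb{E}[\fdphat]$, which is Theorem~1(c) of \cite{RZWJ}. Under the hypothesis $\fdphat\le\alpha$ of their Theorem~1(d), parts (b) and (c) give
\begin{equation}\label{eq:fdp}
\PP{R\cdot I(\fdp,\alpha)\ge x}\le e^{-x}
\end{equation}
and
\begin{equation}\label{eq:fdp2}
\PP{\fdp\ge\alpha+\sqrt{\frac{2(1+B)\alpha x}{R\vee1}}+\frac{(B+\frac12)x}{R\vee1}}\le e^{-x}.
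\end{equation}
These bounds apply to SAFFRON without any modification. Part (b) is exactly the Chernoff bound of the benchmark. Part (d) matches the moments of the benchmark, except that $S$ is shifted by $B$, the largest cost of one test.

\subsection{Exact quantiles for a moving candidacy threshold}

The natural next statement is that $V\le q_\delta(S+B)$ with probability at least $1-\delta$. For large $S$, this would replace $\sqrt{2\log(1/\delta)}$ standard deviations by the upper normal quantile $z_\delta$. Proposition~\ref{prop:worst}(b) below shows that the statement is false for constant $\lambda_j$. The remedy is to ensure that raising the level never shrinks the interval $(\alpha_j,\lambda_j]$. We also rescale the estimate slightly:
\[
\Vt=\sum_{j\le t}\frac{1+B}{1+b_j}\,b_j\One{P_j>\lambda_j}.
\]
Thus $\Vh\le\Vt\le(1+B)\Vh$, and $\Vt=\Vh$ when every $b_j$ is $0$ or $B$.

\begin{theorem}\label{thm:exact}
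Assume independence, let the rule be monotone, and let $S$ be a budget for $\Vt$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\lambda_j=\alpha_j$ for all $j$;
\item[(ii)] every gap $\lambda_j-\alpha_j$ is monotone, and every null $p$-value has a convex distribution function on $[0,1]$.
\end{enumerate}
Then $\PP{V>q_\delta(S+B)}\le\delta$ for every $\delta\in(0,1)$.
\end{theorem}

Case (i) is monotone alpha-investing. Case (ii) includes uniform nulls with $\lambda_j=\frac12+\alpha_j$. The benchmark satisfies (ii), so no valid bound can be smaller than $q_\delta(S)$ when $S$ is a multiple of $B$.

\subsection{An algorithm that controls the exceedance probability}

Fix $\varepsilon\in(0,1)$ and $\delta\in(0,1/2)$. We modify the update rule of \cite{RZWJ} as follows.
\begin{enumerate}
\item Choose a gap $g\in[0,1)$, a maximal level $0<\bar\alpha<\delta(1-g)$, and a positive non-increasing sequence $\{\gamma_j\}_{j\ge1}$ with sum one. Put $B=\bar\alpha/(1-g-\bar\alpha)$.
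\item Let $s_k$ solve $\PP{X_{s_k}\ge k}=\delta$. Let $\beta$ be the greatest convex minorant of $r\mapsto s_{\lfloor\varepsilon r\rfloor+1}-B$ on $\{0,1,\dots\}$, and put $\beta(-1)=0$.
\item Let $\tau_i$ be the time of the $i$th rejection, with $\tau_0=0$. Let $N_i(j)$ count the non-candidates strictly between times $\tau_i$ and $j$. Use
\begin{equation}\label{eq:alg}
\alpha_j=\min\Big\{\bar\alpha,\ (1-g-\bar\alpha)\sum_{i\ge0:\,\tau_i<j}\big(\beta(i)-\beta(i-1)\big)\gamma_{1+N_i(j)}\Big\},\qquad\lambda_j=g+\alpha_j.
\end{equation}
\end{enumerate}

\begin{corollary}\label{cor:alg}
Assume independence. If $g>0$, assume also that the null distribution functions are convex. Then the rule \eqref{eq:alg} satisfies $\PP{\fdp>\varepsilon}\le\delta$ at every fixed time. The wealth that it has received after $r$ rejections is
\[
\beta(r)=\varepsilon r-z_\delta\sqrt{(1+B)\varepsilon r}+o(\sqrt r).
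\]
\end{corollary}

\subsection{Negatively dependent $p$-values}

We say that the $p$-values are \emph{negatively regression dependent} if, for every $j\in\nulls$ and every increasing set $A\subseteq[0,1]^{j-1}$,
\begin{equation}\label{eq:neg}
\PP{(P_1,\dots,P_{j-1})\in A\mid P_j=v}\ \text{ is non-increasing in }v.
\end{equation}
Such $p$-values need not be conditionally super-uniform. For instance, \eqref{eq:neg} allows $P_2=1-P_1$.

\begin{theorem}\label{thm:neg}
\begin{enumerate}
\item[(a)] Under \eqref{eq:neg}, every monotone rule satisfies $\EE{V}\le\mathbb{E}[\Vh]$. In particular, $\fdphat\le\alpha$ implies $\mfdr\le\alpha$.
\item[(b)] Let $P_j=\Phi(-Z_j)$, where the $Z_j$ are jointly Gaussian with unit variances and the nulls have mean zero. Then $\EE{V}\le\mathbb{E}[\Vh]$ holds for all monotone rules if and only if $\mathrm{Cov}(Z_i,Z_j)\le0$ whenever $i<j\le t$ and $j\in\nulls$.
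\end{enumerate}
\end{theorem}

The adaptive estimate is essential here. The argument of \cite{RZWJ} passes through the inequality $\PP{P_j\le\alpha_j}\le\EE{\alpha_j}$, which can fail under \eqref{eq:neg}. For uniform $P_2=1-P_1$, with $\lambda_1=3/4$ and $\alpha_2=(1+C_1)/4$, its two sides at $j=2$ are $1/2$ and $7/16$.

\section{Relationship to other procedures}\label{sec:related}

\subsection{Time-uniform bounds and SupLORD}

Katsevich and Ramdas \cite{KR} showed that, for any $a>0$ fixed in advance, with probability at least $1-\delta$ and at all times,
\[
V\le\frac{\log(1/\delta)}{a\log\big(1+(1-\delta^{B/a})/B\big)}\,(a+\Vh).
\]
Their exponential supermartingale is essentially the case of Theorem~\ref{thm:tail}(a) in which $U$ is constant. The new point is that, for monotone rules, $U$ may be tuned to the observed number of rejections at no cost. As an example, take $B=1$ and $\alpha=\delta=0.05$, and consider a run that ends with $R=1000$ and $\Vh=50$. Their bound on the FDP, with the default $a=1$, is about $0.23$. The bound \eqref{eq:fdp2} is $0.079$.

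Meah, Blanchard and Roquain \cite{MBR} removed the constant factor for LORD by stitching together bounds for different scales. That approach incurs a penalty that grows with the scale, and Theorem~\ref{thm:tail} has none. SupLORD \cite{XR} turns the non-adaptive bound of \cite{KR} into an algorithm. At $\delta=0.05$, its long-run reward per rejection is about $\varepsilon/2.16$, whereas the reward in \eqref{eq:alg} tends to $\varepsilon$. These three papers do not need monotonicity, and their guarantees are uniform in time. Our improvement is for fixed times, which is the setting of \cite{RZWJ}.

\subsection{Offline step-down procedures}

Binomial critical values control the exceedance probability offline, both for independent $p$-values \cite{GR} and for target--decoy competition \cite{Luo}. The fixed-budget negative binomial law underlies the $k$-familywise error control of knockoffs \cite{JS}. Corollary~\ref{cor:alg} is an online counterpart of these results. The added difficulty is that the levels vary with earlier false discoveries, and so do the numbers of true discoveries.

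\subsection{Monotonicity and dependence}

Monotonicity has been used to control first moments, in the super-uniformity lemmas of \cite{JM,RYWJ,RZWJ} and in the study of the bias of bandit sample means \cite{SRR}. Our Lemma~\ref{lem:key} is in the spirit of Efron's theorem on conditioning by a sum \cite{Efron}, and its proof uses a Margulis--Russo type of derivative formula. Under negative dependence, there are bounds at inflated levels for the Benjamini--Hochberg procedure \cite{CRW}, and for its online version and LOND \cite{FXR}. We know of no earlier guarantee for SAFFRON under \eqref{eq:neg}.

\section{Worst-case examples}\label{sec:worst}

The following examples show that the exponent in Theorem~\ref{thm:tail} is optimal, that the condition on the gap in Theorem~\ref{thm:exact} cannot be dropped, and that Theorem~\ref{thm:neg} does not extend to the FDR.

\begin{proposition}\label{prop:worst}
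\begin{enumerate}
\item[(a)] Fix $B>0$ and $0<\alpha<f<1$. For each large $m$, there are independent $p$-values and a monotone rule, with $b_j\le B$ and $\fdphat\le\alpha$ at all times, such that at some fixed time
\[
\PP{R=m,\ \fdp\ge f}\ge\exp\{-mI(f,\alpha)-O(\log m)\}.
\]
\item[(b)] Fix $\delta\in(0,1)$, and let all $p$-values be null, independent and uniform. There is a monotone rule with $\lambda_j=1/2$ and $\alpha_j\in\{0,1/2\}$, so that $B=1$ and $\Vt=\Vh$, and there is a budget $S$, such that $\PP{V>q_\delta(S+B)}>\delta$.
\item[(c)] For every $\alpha\in(0,1)$, there are $p$-values satisfying \eqref{eq:neg} and a monotone rule, with $\fdphat\le\alpha$ at all times, for which $\fdr\ge1/(2e)$.
\end{enumerate}
\end{proposition}

\section{Proofs}\label{sec:proofs}

Theorems~\ref{thm:tail} and~\ref{thm:exact} both rest on one lemma, which we prove first.

\subsection{A coefficientwise monotonicity lemma}

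For each $j\le t$, let $r_j,c_j,\rho_j,d_j$ be monotone functions of the history before step $j$, satisfying
\begin{equation}\label{eq:family}
0\le r_j\le c_j\le1,\qquad0\le d_j\le1,\qquad0\le\rho_j\le d_j(1-c_j).
\end{equation}
For $y\in[0,1]$, let $Q_y$ be the law on $\{0,1,2\}^t$ under which, given the past, $\omega_j$ takes the values $0,1,2$ with probabilities
\[
w_j(0)=1-c_j-\rho_jy,\qquad w_j(1)=c_j-r_j,\qquad w_j(2)=r_j+\rho_jy.
\]
Define the \emph{cost} of $\omega$ as $\kappa(\omega)=\sum_jd_j\One{\omega_j=0}$. For a polynomial $F$ and a real $n>0$, define $H_n(F;k)$ by
\[
(1-y)^{-n}F(y)=\sum_{k\ge0}H_n(F;k)A_n(k)y^k.
\]
Then $H_n$ is linear in $F$, and $H_n(1;k)=1$. For $n'>n$, multiplication by $(1-y)^{-(n'-n)}$ gives
\begin{equation}\label{eq:conv}
A_{n'}(k)H_{n'}(F;k)=\sum_{i=0}^kA_n(i)A_{n'-n}(k-i)H_n(F;i).
\end{equation}

\begin{lemma}\label{lem:key}
Let $D\subseteq\{0,1,2\}^t$ be a decreasing set, and let $F(y)=Q_y(D)$.
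\begin{enumerate}
\item[(a)] $F$ is non-increasing on $[0,1]$.
\item[(b)] If $n\ge1$ and $\kappa\le n-1$ on $D$, then $H_n(F;k)$ is non-negative and non-increasing in $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\ge0$, let $\K_s$ be the convex cone of polynomials $f$ for which $(1-y)^{-s}f(y)$ has non-negative Taylor coefficients at zero. We have $\K_s\subseteq\K_{s'}$ for $s\le s'$, and $\K_s\K_{s'}\subseteq\K_{s+s'}$. Also $1-dy\in\K_d$ for $d\in[0,1]$, because for $k\ge1$
\[
A_d(k)-dA_d(k-1)=A_d(k-1)\frac{(k-1)(1-d)}{k}\ge0.
\]
By \eqref{eq:family}, it follows that $w_j(0)\in\K_{d_j}$, while $w_j(1),w_j(2)\in\K_0$. Hence
\begin{equation}\label{eq:path}
Q_y(\omega)\in\K_{\kappa(\omega)}.
\end{equation}

For a history $h$ of length $j$, let $F_h(y)$ be the probability that the chain started from $h$ ends in $D$. Call $h$ \emph{$s$-affordable} if every continuation of $h$ that lies in $D$ incurs a cost of at most $s$ after step $j$. We claim that if $s\ge0$, and $h\le\bar h$ are $s$-affordable histories of the same length, then
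\begin{equation}\label{eq:claim}
F_h-F_{\bar h}\in\K_s\qquad\text{and}\qquad-F_h'\in\K_s.
\end{equation}

We use backward induction on the length. At length $t$, both polynomials are non-negative constants, since $D$ is decreasing. For the inductive step, write $r,c,\rho,d,w$ for the quantities at the step following $h$, and use bars for those following $\bar h$. Summation by parts and differentiation give
\begin{align*}
F_h-F_{\bar h}&=\sum_{a=0}^2w(a)(F_{ha}-F_{\bar ha})+\big(\bar c-c+(\bar\rho-\rho)y\big)(F_{\bar h0}-F_{\bar h1})\\
&\qquad+\big(\bar r-r+(\bar\rho-\rho)y\big)(F_{\bar h1}-F_{\bar h2}),\\
-F_h'&=\sum_{a=0}^2w(a)(-F_{ha}')+\rho\,(F_{h0}-F_{h2}).
\end{align*}
All one-step extensions of $h$ and $\bar h$ are $s$-affordable. By monotonicity, every multiplier above other than $w(0)$ lies in $\K_0$. The corresponding terms therefore lie in $\K_s$ by induction.

It remains to treat the two terms with multiplier $w(0)$. If $h0$ has no continuation in $D$, then neither has $\bar h0$, and both terms vanish. Otherwise $s\ge d$. Since $\bar d\ge d$, both $h0$ and $\bar h0$ are then $(s-d)$-affordable. By induction, the two terms lie in $\K_d\K_{s-d}\subseteq\K_s$. This proves \eqref{eq:claim}.

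The empty history is always $t$-affordable, so $-F'\in\K_t$, which gives (a). Under the hypothesis of (b), we have $-F'\in\K_{n-1}$. Differentiating the definition of $H_n$ shows that
\[
-(1-y)^{-(n-1)}F'(y)=\sum_{k\ge0}(n+k)A_n(k)\big[H_n(F;k)-H_n(F;k+1)\big]y^k.
\]
So $H_n(F;k)$ is non-increasing in $k$. It is non-negative by \eqref{eq:path}.
\end{proof}

In the next two subsections, we condition on the non-null $p$-values. The $P_j$ are then independent. Let $G_j$ be their distribution functions, which are degenerate for the non-nulls. For non-null $j$, we always take
\[
(r_j,c_j,\rho_j,d_j)=(G_j(\alpha_j),G_j(\lambda_j),0,0).
\]
For null $j$, super-uniformity gives $G_j(\lambda_j)<1$ and
\begin{equation}\label{eq:odds}
G_j(\alpha_j)\le b_j\big(1-G_j(\lambda_j)\big).
\end{equation}
Note also that $b_j$ is monotone.

\subsection{Proof of Theorem~\ref{thm:tail}}

For null $j$, take
\[
(r_j,c_j,\rho_j,d_j)=\big(G_j(\alpha_j),\ G_j(\lambda_j),\ G_j(\alpha_j)/B,\ b_j/B\big).
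\]
These functions are monotone, and \eqref{eq:family} follows from \eqref{eq:odds}. The true law of $\omega$ is $Q_0$, we have $\kappa\le\Vh/B$, and
\begin{equation}\label{eq:lr}
Q_{Bu}(\omega)=Q_0(\omega)\,(1+u)^{V}\prod_{j\in\nulls,\ \omega_j=0}\Big(1-\frac{ur_j}{1-c_j}\Big),\qquad0\le u\le1/B.
\end{equation}

\emph{Part (a).} Let $u_1>\dots>u_M$ be the values of $U$. The sets $D_i=\{U\ge u_i\}$ are decreasing. Put $F_i(y)=Q_y(D_i)$ and $F_0=0$, so that $F_M=1$. By \eqref{eq:odds} and \eqref{eq:lr}, the expectation in (a) is at most
\[
\sum_{i=1}^M\big[F_i(Bu_i)-F_{i-1}(Bu_i)\big]=1+\sum_{i=1}^{M-1}\big[F_i(Bu_i)-F_i(Bu_{i+1})\big].
\]
Each bracket on the right is non-positive by Lemma~\ref{lem:key}(a).

\emph{Part (b).} We have $I(v,s)=sI(v/s,1)$, and $I(\cdot,1)$ increases continuously and strictly from $0$ to $\infty$ on $[1,\infty)$. Let $\nu(s)>1$ solve $sI(\nu(s),1)=x$. This function decreases in $s$, so
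\[
U=\frac{\nu(S)-1}{1+B\nu(S)}\in(0,1/B)
\]
is a non-increasing function of $\omega$. Bernoulli's inequality gives $1-Ub_j\ge(1-UB)^{b_j/B}$. Since $\Vh\le S$ almost surely, part (a) implies
\[
\EE{(1+U)^V(1-BU)^{S/B}}\le1.
\]
The event $\{I(V,S)\ge x\}$ equals $\{V\ge\nu(S)S\}$. Our $U$ attains the supremum in \eqref{eq:I} at $(\nu(S)S,S)$, so on this event the integrand is at least $e^x$. Markov's inequality gives (b).

\emph{Part (c).} Put $B_*=B+\frac12$ and $\psi(\theta)=-B^{-1}\log(1-B(e^\theta-1))$. For $0\le\theta<1/B_*$, the inequality $1-e^{-\theta}\le\theta/(1+\theta/2)$ shows that $\psi$ is finite and that
\[
\psi'(\theta)=\frac1{1-(1+B)(1-e^{-\theta})}\le1+\frac{(1+B)\theta}{1-B_*\theta}.
\]
Hence $\psi(\theta)\le\theta+(1+B)\theta^2/(2(1-B_*\theta))$. Take $\theta=\zeta/(1+B_*\zeta)$ with $\zeta=\sqrt{2x/((1+B)s)}$. If $v\ge s+\sqrt{2(1+B)sx}+B_*x$, then
\[
I(v,s)\ge\theta v-s\psi(\theta)\ge\theta\big(v-s-\tfrac12(1+B)s\zeta\big)\ge\theta(x/\zeta+B_*x)=x.
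\]
Thus (c) follows from (b).

\emph{Part (d).} Let $n_1<\dots<n_M$ be the values of $S/B+1$. The set $D_i=\{S/B+1\le n_i\}$ is decreasing, and $\kappa\le n_i-1$ on it. Again put $F_i(y)=Q_y(D_i)$ and $F_0=0$.

For $\omega\in D_i$, we use \eqref{eq:lr} and the fact that $1-dy\in\K_d$. They show that $(1-y)^{-n_i}Q_y(\omega)$ is the product of $Q_0(\omega)(1+y/B)^V$ and a series with non-negative coefficients and constant term one. Therefore
\[
H_{n_i}(Q_y(\omega);k)\ge Q_0(\omega)\frac{V(V-1)\cdots(V-k+1)}{B^k\,n_i(n_i+1)\cdots(n_i+k-1)}.
\]
When $S/B+1=n_i$, the denominator equals $(S+B)\cdots(S+kB)$. So the expectation in (d) is at most
\[
\sum_{i=1}^MH_{n_i}(F_i-F_{i-1};k)=1+\sum_{i=1}^{M-1}\big[H_{n_i}(F_i;k)-H_{n_{i+1}}(F_i;k)\big].
\]
By \eqref{eq:conv}, $H_{n_{i+1}}(F_i;k)$ is a weighted average of $H_{n_i}(F_i;0),\dots,H_{n_i}(F_i;k)$. By Lemma~\ref{lem:key}(b), the last of these is the smallest. Every bracket is therefore non-positive. \qed

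\subsection{Proof of Theorem~\ref{thm:exact}}

For null $j$, we now take
\[
(r_j,c_j,\rho_j,d_j)=\Big(0,\ G_j(\lambda_j)-G_j(\alpha_j),\ \frac{G_j(\alpha_j)}p,\ \frac{b_j}{p(1+b_j)}\Big).
\]
In case (i), $c_j=0$. In case (ii), $c_j$ is monotone, because the increment of a convex distribution function over an interval is non-decreasing in both the left endpoint and the length. The other three functions are clearly monotone, and \eqref{eq:family} follows from \eqref{eq:odds} and $b_j\le B$.

The true law of $\omega$ is now $Q_p$, and $\kappa\le\Vt/B\le S/B$. Each false rejection has a transition probability proportional to $y$, so \eqref{eq:path} improves to
\begin{equation}\label{eq:div}
Q_y(\omega)\in y^{V(\omega)}\K_{\kappa(\omega)}.
\end{equation}

For $k\ge1$, the probability $\PP{X_s\ge k}$ increases continuously and strictly from $0$ to $1$ in $s$. Let $s_k$ be the point at which it equals $\delta$, and put $n_k=s_k/B$. The $s_k$ increase strictly to infinity. Define the monotone function
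\[
J=\min\{k\ge1:S+B\le s_k\},
\]
and let $M$ be its largest value. Then $\{V>q_\delta(S+B)\}=\{V\ge J\}$. The set $D_k=\{J\le k\}$ is decreasing, and $\kappa\le n_k-1$ on it. Put $F_k(y)=Q_y(D_k)$, so that $F_0=0$ and $F_M=1$.

Consider the linear functionals
\[
T_kF=\sum_{v\ge k}H_{n_k}(F;v)\PP{X_{s_k}=v}.
\]
We have $T_k1=\delta$, and the same sum over all $v\ge0$ equals $F(p)$. For $\omega\in D_k$, \eqref{eq:div} shows that $H_{n_k}(Q_y(\omega);v)$ is non-negative and vanishes for $v<V(\omega)$. Hence $T_kQ_y(\omega)\ge Q_p(\omega)\One{V(\omega)\ge k}$. Summing over $\omega$, with $k=J(\omega)$, gives
\begin{equation}\label{eq:tele}
\PP{V\ge J}\le\sum_{k=1}^MT_k(F_k-F_{k-1})=\delta+\sum_{k=1}^{M-1}(T_k-T_{k+1})F_k.
\end{equation}

We show that each term of the last sum is non-positive. This is trivial if $D_k$ is empty. Otherwise $n_k\ge1$, and $H(v)=H_{n_k}(F_k;v)$ is non-negative and non-increasing by Lemma~\ref{lem:key}(b). Let $X$ have the law of $X_{s_k}$, and let $X'$ be $X$ plus an independent copy of $X_{s_{k+1}-s_k}$. Then $X'$ has the law of $X_{s_{k+1}}$, and \eqref{eq:conv} gives
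\[
T_kF_k=\EE{H(X)\One{X\ge k}},\qquad T_{k+1}F_k=\EE{H(X)\One{X'\ge k+1}}.
\]
Both indicators have mean $\delta$, so
\[
(T_k-T_{k+1})F_k=\EE{\big(H(X)-H(k)\big)\big(\One{X\ge k}-\One{X'\ge k+1}\big)}.
\]
If $X\ge k$, the first factor is non-positive and the second is non-negative. If $X<k$, the signs are reversed. The expectation is thus non-positive, and \eqref{eq:tele} completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:alg}}

Since $\PP{X_B\ge1}=p=\bar\alpha/(1-g)<\delta$, we have $s_1>B$. The constant $s_1-B$ is a convex minorant, so $\beta\ge\beta(0)=s_1-B>0$. The rewards $\beta(i)-\beta(i-1)$ are therefore non-negative, and they are non-decreasing for $i\ge1$.

Let $\omega\le\bar\omega$. Each rejection time of $\omega$ is a rejection time of $\bar\omega$, with at least the same rank, and hence at least the same reward. In $\bar\omega$, it is followed by no more non-candidates before any given step. The latter is also true of time zero. Comparing the sums in \eqref{eq:alg} term by term shows that the rule is monotone. Its gap is constant, and $b_j\le B$.

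For this rule, $\Vt=\sum_j\alpha_j\One{P_j>\lambda_j}/(1-g-\bar\alpha)$. Successive non-candidates after $\tau_i$ draw at most the fractions $\gamma_1,\gamma_2,\dots$ of the $i$th reward. So $S=\beta(R)$ is a budget for $\Vt$. If $\fdp>\varepsilon$, then $V\ge k=\lfloor\varepsilon R\rfloor+1$, while $S+B\le s_k$ gives $q_\delta(S+B)<k$. Theorem~\ref{thm:exact} now gives the error guarantee.

By the central limit theorem, $s_k=k-z_\delta\sqrt{(1+B)k}+o(\sqrt k)$, which gives the upper bound on $\beta$. For every $z>z_\delta$, the function $\varepsilon r-z\sqrt{(1+B)\varepsilon r}-C$ is a convex minorant if $C$ is large enough. This gives the matching lower bound. \qed

\subsection{Proof of Theorem~\ref{thm:neg}}

\emph{Part (a).} Fix $j\in\nulls$. It suffices to show that
\begin{equation}\label{eq:one}
\PP{P_j\le\alpha_j}\le\EE{b_j\One{P_j>\lambda_j}}.
\end{equation}
Cut $[0,1]$ at the finitely many possible values of $\alpha_j$ and $\lambda_j$, into intervals that are closed on the right. Let $E_1<\dots<E_m$ be those that contain $P_j$ with positive probability. Both sides of \eqref{eq:one} depend only on the joint law of the history and the interval containing $P_j$.

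For a monotone rule, induction on time shows that the history is a non-increasing function of $(P_1,\dots,P_{j-1})$. By \eqref{eq:neg}, its law given $P_j\in E_i$ is stochastically non-decreasing in $i$. Strassen's theorem \cite{Strassen} states that two stochastically ordered laws on a finite partially ordered set have an ordered coupling. Applying it successively gives random histories $h_1\le\dots\le h_m$ with these laws, which we take to be independent of $P_j$. We may replace the true history by $h_i$ on the event $P_j\in E_i$.

Condition on $h_1,\dots,h_m$. The thresholds become non-decreasing functions $\alpha_j(v)\le\lambda_j(v)$ of the value $v\in\bigcup_iE_i$ of $P_j$. If no such $v$ is rejected, there is nothing to prove. Otherwise let
\[
a=\max\{v:v\le\alpha_j(v)\},\qquad l=\max\{v:v\le\lambda_j(v)\}.
\]
Both sets are unions of intervals $E_i$, so the maxima exist, and $a\le l<1$. The probability of rejection is at most $\PP{P_j\le a}\le a$. Every $v>l$ is a non-candidate and satisfies $\alpha_j(v)\ge\alpha_j(a)\ge a$ and $\lambda_j(v)\ge\lambda_j(l)\ge l$. The conditional mean of $b_j\One{P_j>\lambda_j}$ is therefore at least
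\[
\frac a{1-l}\PP{P_j>l}\ge a.
\]
This proves \eqref{eq:one}.

\emph{Part (b).} Write $Z_i=\mathrm{Cov}(Z_i,Z_j)Z_j+W_i$, where the vector $(W_i)_{i<j}$ is independent of $Z_j$. Non-positive covariances then imply \eqref{eq:neg}, and part (a) applies. Conversely, suppose that $\mathrm{Cov}(Z_i,Z_j)>0$ for some $i<j$ with $j\in\nulls$. Set all candidacy thresholds to $1/2$, and all levels to zero except $\alpha_j=C_i/4$. Then
\[
\EE{V}=\PP{C_i=1,\ P_j\le\tfrac14}>\tfrac14\PP{C_i=1}>\tfrac12\PP{C_i=1,\ P_j>\tfrac12}=\mathbb{E}[\Vh].
\]
This completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:worst}}

\emph{Part (a).} Put $v=\lceil fm\rceil$, $r=m-v$ and $n=\lfloor\alpha m/B\rfloor-1$. Take $m$ so large that $n\ge1$ and $B\le\alpha r$. The first $r$ hypotheses are non-null with $P_j=0$, and are tested with $\alpha_j=\lambda_j=0$. The next $n+v$ are uniform nulls. We test them with $\alpha_j=\lambda_j=p$ as long as
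\begin{equation}\label{eq:active}
B\,(\text{number of non-candidates}+1)\le\alpha\,(\text{number of rejections})
\end{equation}
has held after every step from step $r$ on. Once it fails, all thresholds are zero. This rule is monotone and keeps $\fdphat\le\alpha$.

Consider the sequences of $v$ rejections and $n$ non-candidates. Give a rejection the weight $n$ and a non-candidate the weight $-v$. As in the classical cycle lemma, starting at a minimal partial sum yields a cyclic shift with non-negative partial sums. So at least $\binom{n+v}v/(n+v)$ of the sequences have this property. In such a sequence, a prefix with $\theta v$ rejections has at most $\theta n$ non-candidates, and
\[
B(\theta n+1)=(1-\theta)B+\theta B(n+1)\le(1-\theta)\alpha r+\theta\alpha m=\alpha(r+\theta v).
\]
Thus \eqref{eq:active} holds throughout. At time $r+n+v$, Stirling's formula gives
\[
\PP{R=m,\ V=v}\ge\frac1{n+v}\binom{n+v}vp^v(1-p)^n=\exp\{-I(v,nB)-O(\log m)\}.
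\]
Finally, $I(v,nB)=mI(f,\alpha)+O(1)$.

\emph{Part (b).} Write $z=z_\delta$, and fix $a>z$ and $\sigma\in(0,1)$. Use three consecutive blocks of $3m$ hypotheses, with quotas $n_1=n_3=m$ and $n_2=\lceil\sigma^2m\rceil$. Let $Y_i$ count the candidates in block $i$ before its $n_i$th non-candidate, or before the end of the block if there is none. Each $Y_i$ is monotone.

Block 1 is always active. Block 2 is active if $Y_1>m+a\sqrt{2m}$. Block 3 is active if $Y_2>n_2$, whether or not block 2 is active. In an active block, the level is $1/2$ until the quota of non-candidates is met. All other levels are zero. This rule is monotone, and the sum $S$ of the quotas of the active blocks is a budget. Almost surely, $V$ is the sum of the $Y_i$ over the active blocks.

As $m\to\infty$, the variables $(Y_i-n_i)/\sqrt{2n_i}$ converge jointly in law to independent standard normals $Z_i$. Also $q_\delta(S+1)=S+z\sqrt{2S}+o(\sqrt m)$. Hence $\PP{V>q_\delta(S+1)}$ converges to
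\[
\pi(\sigma)=\PP{\frac{Z_1+\sigma Z_2\One{Z_1>a}+Z_3\One{Z_2>0}}{\sqrt{1+\sigma^2\One{Z_1>a}+\One{Z_2>0}}}>z}.
\]
Conditioning on $Z_2$ shows that $\pi(0)=\delta$.

We split $\pi(\sigma)-\pi(0)$ according to $Z_1$ and $Z_2$. The event $\{Z_1\le a\}$ contributes nothing. The contribution of $\{Z_1>a,Z_2\le0\}$ is at most $\Pr\{\sigma|Z_2|\ge a-z\sqrt{1+\sigma^2}\}=o(\sigma)$ in absolute value. The contribution of $E=\{Z_1>a,Z_2>0\}$ is
\[
\EE{\mathbf 1_E\Big(\Phi\big(Z_1+\sigma Z_2-z\sqrt{2+\sigma^2}\big)-\Phi\big(Z_1-z\sqrt2\big)\Big)}=\sigma\,\EE{\mathbf 1_EZ_2\Phi'(Z_1-z\sqrt2)}+o(\sigma),
\]
by dominated convergence. The coefficient of $\sigma$ is positive. So $\pi(\sigma)>\delta$ for small $\sigma$, and it remains to take $m$ large.

\emph{Part (c).} Take an integer $n\ge4/\alpha$, and let $P_{n+1},\dots,P_{2n}$ be independent uniform nulls. For $i\le n$, let the non-null $P_i$ be $0$ if $P_{n+k}>1/n$ for all $k\ne i$, and $1$ otherwise. These are non-increasing functions of the nulls, so \eqref{eq:neg} holds.

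Use $\lambda_j=1/2$ throughout, and for $i\le n$ put $\alpha_i=\alpha/(4n)$ and $\alpha_{n+i}=R_i/n$. The rule is monotone, and at all times $\Vh\le\alpha/2+2R/n\le\alpha(R\vee1)$. With probability $(1-1/n)^{n-1}\ge1/e$, exactly one null $P_{n+i}$ is at most $1/n$. In that case, only hypotheses $i$ and $n+i$ are rejected, so $\fdp=1/2$ at time $2n$. \qed

\section{Conclusion}\label{sec:conc}

Under the assumptions that give SAFFRON its FDR guarantee, its false discoveries obey the Chernoff bound of a fixed-budget rule, and they obey its moment bounds up to the cost of one test. With a moving candidacy threshold, the same holds for quantiles. Monotonicity also preserves mFDR control under negative dependence. We have not determined the worst-case quantile for constant $\lambda$. For $\lambda=1/2$, $B=1$ and large budgets, our results place it strictly above $z_\delta$ standard deviations and at most $\sqrt{2\log(1/\delta)}$.

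\end{document}
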